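\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\CK}{\mathcal{C}_{\mathrm{KSP}}}
\newcommand{\CKs}{C_{\mathrm{KSP,sum}}}
\newcommand{\CT}{\mathcal{C}_{\mathrm{TW}}}
\newcommand{\CTs}{C_{\mathrm{TW,sum}}}
\newcommand{\pavg}{p_{\mathrm{avg}}}
\newcommand{\rve}{\mathsf{e}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Capacity Regions for the Multiple-Access Channel\\ with Switched Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multiple-access channel (MAC) with switched feedback, a random switch routes each output to exactly one side: the decoder or the encoders. Kosut, Langberg, and Effros found the capacity region of a class of such channels when the feedforward probability is constant and small. We find the region of a larger class for every feedforward probability function. For MACs with distinct transition rows, we give a necessary and sufficient condition for full cooperation to persist up to the cut-set threshold. When the encoders know the switching pattern, we find the region of a still larger class. We also show that the sum-capacity formula previously stated for that setting does not hold for all MACs. It is always correct within a factor of two, and this factor is sharp.
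\end{abstract}

\section{Introduction}

Feedback helps the transmitters of a MAC because it lets them cooperate. To weigh this benefit against its cost, Kosut, Langberg, and Effros \cite{KLE} introduced switched feedback, in which an output that is fed back is lost to the receiver. They proved that if each input is determined by the output and the other input, and the feedforward probability is constant and small enough, then the encoders do as well as if they shared their messages. For the binary additive MAC this covers feedforward probabilities up to $0.579$. Larger and time-varying probabilities were left open, as was the full capacity region when the switching pattern is known in advance.

Our results are as follows. Section~\ref{sec:problem} recalls the model, and Section~\ref{sec:bounds} gives inner and outer bounds for every MAC. In Section~\ref{sec:main} we prove our main result: the capacity region, for every feedforward probability function, of a class that strictly contains the class in \cite[Thm.~1]{KLE}. In Section~\ref{sec:full} we ask when an arbitrary MAC attains the full-cooperation bound. We show that a recoverability condition like the one in \cite{KLE} is necessary for reaching the cut-set threshold, provided that the channel matrix has distinct rows. In particular, our formula cannot hold for all MACs. In Section~\ref{sec:known} we determine the known-pattern region for a class containing that of Willems \cite{Willems82}, and show that the expression in \cite[Thm.~2]{KLE} is within a factor of two of the sum-capacity of any MAC. Section~\ref{sec:det} shows, with a deterministic pattern, that this factor cannot be reduced. Thus \cite[Thm.~2]{KLE} is false in the generality stated, although we confirm it on our class.

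Apart from \cite{KLE}, the closest work is on cribbing encoders \cite{WvdM,AP,KOP}. For constant feedforward probability and the channels of \cite[Thm.~1]{KLE}, our regions are close relatives of \cite[Thm.~4]{KOP}, where the cribbing depends on states known causally to the encoders. From \cite{KOP,KLE} we take the idea of cooperating through a common observation without decoding it. The cuts in time come from \cite{KLE}, and our error analysis follows the distinguishability argument of \cite{ADT}. Our converse uses a genie that keeps the messages conditionally independent, as in \cite{Willems82} and the parallel channels of \cite{HW}; such variables are called pseudotranscripts in \cite{PP}. For relay channels without feedback, looseness of the cut-set bound was studied in \cite{Zhang,WOX,EGN}. The example in Section~\ref{sec:det} combines a channel that is locked by a nonlocal game \cite{Led,YJ} with feedback that acts as a cooperation facilitator \cite{NEL}.

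\section{Problem Description}\label{sec:problem}

\emph{Notation:} Alphabets are finite, logarithms are binary, $h$ is the binary entropy function, and $[n]=\{1,\ldots,n\}$. The letter $S$ ranges over the nonempty subsets of $\{1,2\}$, written $1,2,12$ in subscripts. We put $X=(X_1,X_2)$, $X_S=(X_j:j\in S)$, and $R_S=\sum_{j\in S}R_j$. Typicality is robust typicality \cite{EK}.

We use the model of \cite{KLE}. It consists of a memoryless MAC $W(y|x_1,x_2)$ and a Riemann-integrable feedforward probability function $p:[0,1]\to[0,1]$, with integral $\pavg$. At blocklength $n$, the switch variables $V_i\sim\mathrm{Ber}(p_i)$ are independent, where $p_i=n\int_{(i-1)/n}^{i/n}p(t)dt$. With $\rve$ an erasure symbol, the observations of the decoder and of the two encoders are
\[
(Y_{d,i},Y_{e,i})=\begin{cases}(Y_i,\rve),&V_i=1,\\ (\rve,Y_i),&V_i=0.\end{cases}
\]
The messages $M_1,M_2$ are independent and uniform. The input $X_{j,i}$ is a function of $(M_j,Y_e^{i-1})$, and the decoder estimates both messages from $Y_d^n$. The capacity region $\calC$ is the closure of the set of rate pairs achievable with vanishing average error. If the encoders also know $V^n$ in advance, we write $\CK$ for the region and $\CKs$ for the sum-capacity.

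For a distribution of the form
\begin{equation}\label{eq:form}
P(u)P(x_1|u)P(x_2|u),
\end{equation}
define
\[
I_0=I(X;Y),\qquad I_S=I(X_S;Y|U,X_{S^c}).
\]
A \emph{schedule} $P=(P_t)_{t\in[0,1]}$ is a step function whose values are distributions \eqref{eq:form}. Under a schedule, $I_0$ and $I_S$ are functions of $t$. Allowing measurable schedules would not change any closure or supremum below, by approximation in $L^1$.

Finally, $\CT$ and $\CTs$ denote the capacity region and sum-capacity of the two-way channel in which both encoders observe $Y$. Shannon's inner bound \cite{Shannon} states that $(I_1,I_2)\in\CT$ for every distribution \eqref{eq:form}.

\section{General Bounds}\label{sec:bounds}

All our regions have the same shape. Let $P$ be a schedule, and let $\sigma=(\sigma_1,\sigma_2,\sigma_{12})$ be nonnegative step functions, which measure what a feedback step reveals. Define $\calR(P,\sigma)$ as the set of nonnegative pairs such that, for all $S$ and all $\tau\in[0,1]$,
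\begin{equation}\label{eq:shape}
R_S\le f_S(\tau):=\int_0^\tau\big[(1-p(t))\sigma_S(t)+p(t)I_S(t)\big]dt+\int_\tau^1p(t)I_0(t)\,dt.
\end{equation}

A \emph{rank-one refinement} of $W$ is a channel with output $Z$ and law
\[
Q(z|x_1,x_2)=a(z,x_1)\,b(z,x_2),\qquad a,b\ge0,
\]
such that a function $Y$ of $Z$ has conditional law $W$. Every MAC has one, for instance $Z=(X_2,Y)$ or $Z=(X,Y)$. The following lemmas are proved in Appendices~\ref{app:inner} and~\ref{app:outer}.

\begin{lemma}\label{lem:inner}
Consider any MAC and any schedule $P$.
\begin{enumerate}
\item[(a)] Let $G$ be a function of $X$ such that $H(G|U,X_1,Y)=H(G|U,X_2,Y)=0$ under every $P_t$. Let $\sigma_S(t)=H(G|U,X_{S^c})$, computed under $P_t$. Then $\calR(P,\sigma)\subseteq\calC$.
\item[(b)] If $(\sigma_1(t),\sigma_2(t))\in\CT$ for all $t$ and $\sigma_{12}=\sigma_1+\sigma_2$, then $\calR(P,\sigma)\subseteq\CK$.
\end{enumerate}
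\end{lemma}

\begin{lemma}\label{lem:outer}
Consider any MAC and any rank-one refinement $Z$. Then $\CK$ lies in the closure of the union of $\calR(P,\sigma)$ over pairs of schedules $P,P'$, where $\sigma_S(t)=I(X_S;Z|U,X_{S^c})$ is computed under $P'_t$. For $\calC$, the same holds with the restriction $P'=P$.
\end{lemma}

We call a MAC \emph{rectangular} if it has a rank-one refinement $Z$ that is a function of $(X_1,Y)$ and also a function of $(X_2,Y)$. Willems's class \cite{Willems82}, in which $X_1$ is a function of $(X_2,Y)$, is rectangular with $Z=(X_1,Y)$. So is its mirror image. For a rectangular MAC and any distribution \eqref{eq:form},
\begin{equation}\label{eq:rect}
I(X_S;Z|U,X_{S^c})=\sum_{j\in S}I_j .
\end{equation}
For $|S|=1$, this holds because $Z$ and $Y$ determine each other given either input. For $S=\{1,2\}$, the factorization of $Q$ gives $I(X_1;X_2|U,Z)=0$. Hence $I(X_1;Z|U)=I(X_1;Z,X_2|U)=I(X_1;Z|U,X_2)$, and the chain rule gives \eqref{eq:rect}.

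\section{The Capacity Region of Transparent Channels}\label{sec:main}

We call a MAC \emph{transparent} if $\calX_1\times\calX_2$ can be partitioned into product sets so that the cell $G$ containing $X$ has two properties: the law $W(\cdot|X)$ depends only on $G$, and $G$ is a function of $(X_1,Y)$ as well as a function of $(X_2,Y)$.

The class in \cite[Thm.~1]{KLE} is the case in which all cells are singletons. Every deterministic MAC in Willems's class is also transparent, with $G=(X_1,Y)$. One such channel outside the class of \cite{KLE} has binary inputs, and outputs $X_2$ if $X_1=1$ and a third symbol if $X_1=0$.

\begin{theorem}\label{thm:main}
For a transparent MAC and any $p(t)$, the region $\calC$ is the closure of the set of nonnegative pairs for which some schedule satisfies, for all $\tau\in[0,1]$,
\begin{align*}
R_j&\le\int_0^\tau I_j(t)\,dt+\int_\tau^1p(t)I_0(t)\,dt,\qquad j=1,2,\\
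R_1+R_2&\le\int_0^\tau\big[(1-p(t))(I_1(t)+I_2(t))+p(t)I_{12}(t)\big]dt+\int_\tau^1p(t)I_0(t)\,dt.
\end{align*}
If $p(t)=p$ is constant, then $\calC$ is the set of nonnegative pairs satisfying
\begin{equation}\label{eq:const}
R_1\le I_1,\qquad R_2\le I_2,\qquad R_1+R_2\le\min\{(1-p)(I_1+I_2)+pI_{12},\ pI_0\}
\end{equation}
for some distribution \eqref{eq:form}. In both cases $|\mathcal U|\le|\calX_1||\calX_2|+2$ suffices.
\end{theorem}

\begin{IEEEproof}
Let $Z=(G,Y)$. If cell $g$ is $A_g\times B_g$, then $Q(g,y|x_1,x_2)=1\{x_1\in A_g\}1\{x_2\in B_g\}W(y|g)$. Thus $Z$ is a rank-one refinement, and the MAC is rectangular. Since $G$ is a function of $X$ and $(U,X)\to G\to Y$ is a Markov chain, \eqref{eq:rect} gives
\[
H(G|U,X_{S^c})=I(X_S;Z|U,X_{S^c})=\sum_{j\in S}I_j.
\]
Lemmas~\ref{lem:inner}(a) and~\ref{lem:outer} therefore give the same region, which is the one stated. The cardinality bound follows from the support lemma \cite[App.~C]{EK}, applied so as to preserve the law of $X$ and $I_1,I_2,I_{12}$.

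Now let $p$ be constant. A constant schedule gives \eqref{eq:const}. Conversely, given a schedule, choose one of its pieces with probability equal to its length, and adjoin the index of the piece to $U$. This replaces each $I_S$ by its time average and, by concavity, replaces $I_0$ by at least its time average. The constraints at $\tau=1$ and $\tau=0$ then imply \eqref{eq:const}. The union of the regions \eqref{eq:const} is closed by the cardinality bound.
\end{IEEEproof}

\begin{example}\label{ex:adder}
Let $Y=X_1+X_2$ with binary inputs, and let $p>0$ be constant. Following the analysis of perfect feedback in \cite{Willems84}, put $\phi(s)=(1-\sqrt{1-2s})/2$. We claim that the sum-capacity is
\begin{equation}\label{eq:adder}
\max_{0\le s\le1/2}\min\{\psi(s),\ p(h(s)+1-s)\},\qquad \psi(s)=2h(\phi(s))-ps.
\end{equation}
Since $I_{12}\le I_1+I_2$, only the sum constraint in \eqref{eq:const} matters. Condition on a value of $U$, and let $s=\Pr(Y=1)$, $\alpha=\Pr(X_1=1|Y=1)$, and $\beta=\Pr(X_1=1|Y\ne1)$. This value contributes
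\[
h(s)+(1-s)h(\beta)+(1-p)s\,h(\alpha)
\]
to $(1-p)(I_1+I_2)+pI_{12}$. Independence of the inputs means that $(1-s)^2\beta(1-\beta)=s^2\alpha(1-\alpha)$. For $s\le1/2$, both entropies are thus largest at $\alpha=1/2$, where the contribution is $\psi(s)$. For $s\ge1/2$, the contribution is at most $2(1-p)+p(h(s)+1-s)\le\psi(1/2)$. The expansion
\[
2h(\phi(s))=2-\frac1{\ln2}\sum_{k\ge1}\frac{(1-2s)^k}{k(2k-1)}
\]
shows that $\psi$ is concave and increasing. Averaging over $U$, with $\bar s$ the mean of $s$, bounds the sum-rate by $\psi(\min\{\bar s,1/2\})$. It is also at most $pH(Y)\le p(h(\bar s)+1-\bar s)$, which decreases for $\bar s\ge1/2$. This proves the upper bound. Equality is attained by $X_j=U\oplus N_j$, with $U$ a uniform bit and $N_1,N_2$ independent $\mathrm{Ber}(\phi(s))$ variables.

In particular, the sum-capacity equals the full-cooperation value $p\log3$ if and only if
\[
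p\le\frac{2h(\phi(1/3))}{\log3+1/3}\approx0.776 .
\]
The range obtained in \cite{KLE} is $p\le h(1/3)/\log3\approx0.579$.
\end{example}

\section{Attaining the Full-Cooperation Bound}\label{sec:full}

In this section the MAC is arbitrary and $p(t)=p>0$ is constant. Assume $C=\max_{P(x)}I(X;Y)>0$, let $\calP^*$ be the set of maximizers, and put
\[
\Gamma_1=\max_{P\in\calP^*}I(X_1;Y|X_2),\qquad\gamma_1=\Gamma_1/C.
\]
Define $\gamma_2$ symmetrically. The region $\calC$ is convex and lies in the triangle $R_1+R_2\le pC$. It therefore equals the triangle if and only if it contains $(pC,0)$ and $(0,pC)$, and by symmetry we study the first point. Let $\Theta=W(\cdot|X)$ be the row of the channel matrix selected by the inputs, and consider the condition
\begin{equation}\label{eq:star}
\text{some }P\in\calP^*\text{ has }I(X_1;Y|X_2)=\Gamma_1\text{ and }H(\Theta|X_2,Y)=0.
\end{equation}
When the rows are distinct, the last equality reads $H(X_1|X_2,Y)=0$.

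\begin{theorem}\label{thm:full}
\begin{enumerate}
\item[(a)] The point $(pC,0)$ lies in $\calC$ if $p\le\gamma_1/(1+\gamma_1)$, and does not if $p>\gamma_1$.
\item[(b)] If \eqref{eq:star} holds, then $(pC,0)\in\calC$ for all $p\le\gamma_1$.
\item[(c)] Suppose that the rows of $W$ are distinct and $\gamma_1<1$. If \eqref{eq:star} fails, then there is $\eta>0$ such that $(pC,0)\notin\calC$ for all $p>\gamma_1-\eta$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Part (a) consists of the classical relay bounds \cite{CEG}. With encoder 2 as a relay, decode-forward achieves $\min\{I(X_1;Y_e|X_2),I(X;Y_d)\}$ for any input law \cite[Thm.~16.2]{EK}. Hence it achieves $\min\{(1-p)\Gamma_1,pC\}$. For the cut-set bound, apply Lemma~\ref{lem:outer} with $Z=(X_2,Y)$ and $\tau\in\{0,1\}$. We have $\sigma_1=I_1\le I(X_1;Y|X_2)$, and both $I(X_1;Y|X_2)$ and $I(X;Y)$ are concave and continuous in the input law. So $R_1\le\min\{I(X_1;Y|X_2),pI(X;Y)\}$ for some input law. If $R_1=pC$, this law is in $\calP^*$, and $pC\le\Gamma_1$.

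For (b), apply Lemma~\ref{lem:inner}(a) with the law in \eqref{eq:star}, $U=X_2$, and $G=(X_2,\Theta)$. Then $\sigma_1=\sigma_{12}=H(\Theta|X_2)=I(\Theta;Y|X_2)=\Gamma_1$, and $I_1=I_{12}=\Gamma_1$. Thus $(\min\{\Gamma_1,pC\},0)\in\calC$.

Part (c) is proved in Appendix~\ref{app:strict}.
\end{IEEEproof}

Transparent MACs and deterministic MACs satisfy \eqref{eq:star} and its mirror image, which gives the following.

\begin{corollary}\label{cor:triangle}
For a MAC that is transparent or deterministic, $\calC$ is the triangle $R_1+R_2\le pC$ if and only if $p\le\min\{\gamma_1,\gamma_2\}$.
\end{corollary}

The condition in \cite[Thm.~1]{KLE} has a maximum over the two users. That suffices for the sum-capacity, but the whole triangle requires the minimum. For the binary additive MAC, every law in $\calP^*$ has $H(X_1|X_2)\le H(X_1\oplus X_2)=h(1/3)$. So the triangle is attained exactly on the range found in \cite{KLE}, although part of its diagonal survives up to $p\approx0.776$.

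The next two examples show that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:full}(c) cannot be dropped.

\begin{example}\label{ex:bsc}
Let $Y=(X_1\oplus N,X_2)$ with binary inputs and $N\sim\mathrm{Ber}(\delta)$, $0<\delta<1/2$. The rows are distinct, $\calP^*$ contains only the uniform law, $\gamma_1=(1-h(\delta))/(2-h(\delta))$, and \eqref{eq:star} fails. At $p=\gamma_1$, the point $(pC,0)$ satisfies \eqref{eq:const} with $U=X_2$, but is not in $\calC$. Since $X_2$ is a function of $Y$, Theorem~\ref{thm:main} does not extend even to all of Willems's class. The formula \eqref{eq:const} fails in the same way for every MAC with positive entries, distinct rows, and $0<\gamma_1<1$.
\end{example}

\begin{example}
Let $X_2$ be a two-element subset of $[4]$, and let $X_1=(\theta,c)\in[4]\times[2]$. The output is $(\Lambda,\xi)$, where $\Lambda$ is a uniformly random pair containing $\theta$, and $\xi$ is the $c$th element of $X_2$. Here $C=3$ and $\Gamma_1=2$. Attaining $\Gamma_1$ forces $\theta$ to be uniform given $(X_2,\xi)$, so \eqref{eq:star} fails. Nevertheless $(2,0)\in\calC$ at $p=\gamma_1=2/3$.

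To see this, use blocks of $3n$ steps, and place $6n$ new message bits in the $\theta$'s of each block. About $n$ steps are fed back. In the next block, $n$ steps repeat their $\theta$'s, by taking $X_2$ to be the old $\Lambda$ and $\xi$ the old $\theta$. In the other $2n$ steps, $X_2\in\{\{1,2\},\{3,4\}\}$, so that $\xi$ carries one bit from each encoder. Encoder 2 sends the $2n$ bits of the $\xi$'s that were fed back. Encoder 1 sends a Slepian--Wolf index for the $\theta$'s at the forward steps, which needs $2nH(\theta|\Lambda)=2n$ bits. With the decoder's observations, the $\xi$'s of one block thus determine all $\theta$'s and $\xi$'s of the preceding block, and decoding proceeds backwards. Encoder 1 sends the $O(\eps n)$ excess bits per block, and the $O(n)$ bits needed for the last block, with an ordinary channel code. The rate loss vanishes as $\eps\to0$ and the number of blocks grows.
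\end{example}

\section{Known Switching Pattern}\label{sec:known}

When the pattern is known, the encoders can code separately over the feedback steps, and a weaker hypothesis suffices.

\begin{theorem}\label{thm:ksp}
For a rectangular MAC and any $p(t)$, the region $\CK$ is the closure of the union of $\calR(P,\sigma)$ over pairs of schedules $P,P'$, where $\sigma(t)=(I_1,I_2,I_1+I_2)$ is computed under $P'_t$.
\end{theorem}

\begin{IEEEproof}
Achievability follows from Lemma~\ref{lem:inner}(b) and Shannon's inner bound. The converse follows from Lemma~\ref{lem:outer} and \eqref{eq:rect}.
\end{IEEEproof}

The constraints on the individual rates at $\tau<1$ are absent from \cite[Lemma~1]{KLE}, but they are needed. Take the binary additive MAC with $p(t)=1$ for $t<1/2$ and $p(t)=0$ afterwards. Only half of encoder 1's binary inputs can affect the decoder, so $R_1\le1/2$. That lemma, with uniform inputs and two-way rates $(1,1)$, would admit $(3/4,0)$.

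The question of Section~\ref{sec:full} now has an answer for every MAC, as one expects from relay channels with orthogonal components \cite{EZ}. Let $\bar\Gamma_1=\max_{P(x)}I(X_1;Y|X_2)$.

\begin{corollary}
For any MAC and constant $p>0$, $(pC,0)\in\CK$ if and only if $pC\le(1-p)\bar\Gamma_1+p\Gamma_1$.
\end{corollary}

\begin{IEEEproof}
As in Theorem~\ref{thm:full}(a), Lemma~\ref{lem:outer} gives $R_1\le\min\{(1-p)\bar\Gamma_1+pI(X_1;Y|X_2),\,pI(X;Y)\}$ for some input law. Lemma~\ref{lem:inner}(b), with $U=X_2$ and $(\sigma_1,\sigma_2)=(\bar\Gamma_1,0)$, attains this bound.
\end{IEEEproof}

Since $\bar\Gamma_1\ge\Gamma_1$, knowing the pattern strictly enlarges the region at $p=\gamma_1$ for every channel covered by Theorem~\ref{thm:full}(c).

We turn to the sum-capacity. According to \cite[Thm.~2]{KLE}, for every MAC it equals
\[
F=\sup_P\min_{\tau\in[0,1]}\left\{\int_0^\tau\big[(1-p(t))\CTs+p(t)I_{12}(t)\big]dt+\int_\tau^1p(t)I_0(t)\,dt\right\}.
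\]
The converse given there treats $X_{1,i}$ and $X_{2,i}$ as independent given $Y_e^{i-1}$. They need not be: independent bits become dependent once their sum is fed back. The next theorem gives the exact range of the ratio $\CKs/F$ at its two ends.

\begin{theorem}\label{thm:two}
For every MAC and every $p(t)$,
\[
F\le\CKs\le2F .
\]
The left inequality is an equality for rectangular MACs. The constant $2$ cannot be replaced by a smaller one.
\end{theorem}

\begin{IEEEproof}
Apply Lemma~\ref{lem:inner}(b) with constant $\sigma$ and $\sigma_1+\sigma_2=\CTs$. If $\tau_1\le\tau_2$, then $f_1(\tau_1)+f_2(\tau_2)\ge f_{12}(\tau_1)$, because $I_1+I_2\ge I_{12}$ and the integrands are nonnegative. The case $\tau_2\le\tau_1$ is symmetric. Thus $\min f_1+\min f_2\ge\min f_{12}$, so $\calR(P,\sigma)$ contains a point of sum-rate $\min f_{12}$. Hence $\CKs\ge F$. For a rectangular MAC, Theorem~\ref{thm:ksp} gives the reverse inequality, since there $\sigma_{12}\le\CTs$.

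For the upper bound, apply Lemma~\ref{lem:outer} with $Z=(X_2,Y)$. Then $\sigma_1\le\bar\Gamma_1\le\CTs$. Replacing $U$ by $(U,X_2)$ preserves \eqref{eq:form} and $I_0$, and makes the new $I_{12}$ equal to the old $I_1$. Hence $R_1\le F$, and symmetrically $R_2\le F$. Sharpness is Proposition~\ref{prop:sharp} below.
\end{IEEEproof}

\section{Deterministic Switching Pattern}\label{sec:det}

Consider the pattern that places all feedback first:
\begin{equation}\label{eq:step}
p(t)=1\{t\ge1-\pavg\}.
\end{equation}
The expression $F$ values a feedback step only by the number of bits that it can carry. A channel can also compute a short function of long inputs, which may be worth much more. We use this to open a lock similar to the one with which Yao and Jafar \cite{YJ} obtain a gain from non-signaling assistance.

\begin{proposition}\label{prop:sharp}
For every $\eps>0$, there are a deterministic MAC and a function of the form \eqref{eq:step} for which $\calC$ contains a point of sum-rate greater than $(2-\eps)F$.
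\end{proposition}

\begin{IEEEproof}
Fix a prime $q$ and integers $K,d$. The inputs are $x_1=(a_1,\ldots,a_K,s)$ and $x_2=(b_1,\ldots,b_K)$, where $a_k,b_k\in\mathbb F_q^d$ and $s\in\mathbb F_q$. The output is
\[
Y=\big(\langle a_1,b_1\rangle,\ldots,\langle a_K,b_K\rangle,Y'\big),\qquad
Y'=\begin{cases}(a_1,b_1),&s=\langle a_1,b_1\rangle,\\ \perp,&\text{otherwise.}\end{cases}
\]
Let $\pavg=K/(K+1)$. At blocklength $(K+1)r$, let each message be a list of $Kr$ vectors. The $r$ feedback steps reveal the inner products of all $Kr$ corresponding pairs. Each forward step then delivers one pair, since encoder 1 knows the correct $s$. The sum-rate is $\frac{2K}{K+1}d\log q$.

Now let $d\to\infty$ with $q,K$ fixed. Fano's inequality gives $\CTs\le2\log|\calY|=4d\log q+O(1)$. Appendix~\ref{app:lock} shows that, uniformly over independent inputs,
\begin{equation}\label{eq:lock}
H(Y')\le(1+2/q)\,d\log q+o(d).
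\end{equation}
Since $I_{12}\le K\log q+H(Y'|U)$, the choice $\tau=1$ gives
\[
F\le\Big(\frac4{K+1}+1+\frac2q\Big)d\log q+o(d).
\]
Taking $K$ and $q$ large, and then $d$ large, completes the proof.
\end{IEEEproof}

The same example contradicts the outer bounds in \cite[Lemma~2 and Cor.~1]{KLE}. The qualitative conclusion of that corollary, that early feedback is best, remains true for every MAC.

\begin{proposition}
For any MAC and any $p(t)$, the region $\CK$ is contained in the region $\calC$ of the function \eqref{eq:step} with the same $\pavg$.
\end{proposition}

\begin{IEEEproof}
We may assume $0<\pavg<1$. Given codes with vanishing error, Chebyshev's and Markov's inequalities provide patterns $v^n$ with $\sum_iv_i=n\pavg+o(n)$ and vanishing conditional error. Fix such a pattern. No input depends on a forward output, so postponing all forward steps until after the feedback steps preserves the joint law of messages and outputs. The reordered code fits into $n+o(n)$ steps of \eqref{eq:step}.
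\end{IEEEproof}

\section{Conclusions}

Theorems~\ref{thm:main} and~\ref{thm:ksp} determine the capacity region for every feedforward probability function, for transparent MACs when the pattern is unknown and for rectangular MACs when it is known. Neither formula holds for all MACs. With an unknown pattern, noise in the feedback can make the region smaller (Theorem~\ref{thm:full}). With a known pattern, computation by the channel can nearly double the sum-rate (Theorem~\ref{thm:two}). We have not determined either region for a general MAC, nor the exact threshold in Theorem~\ref{thm:full}(c).

\begin{thebibliography}{99}
\bibitem{KLE} O. Kosut, M. Langberg, and M. Effros, ``Switched feedback for the multiple-access channel,'' in \emph{Proc. IEEE ISIT}, 2025. Statements are cited from the extended version, arXiv:2501.14064.
\bibitem{Willems82} F. M. J. Willems, ``The feedback capacity region of a class of discrete memoryless multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.
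\bibitem{WvdM} F. M. J. Willems and E. C. van der Meulen, ``The discrete memoryless multiple-access channel with cribbing encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.
\bibitem{AP} H. Asnani and H. H. Permuter, ``Multiple-access channel with partial and controlled cribbing encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{KOP} R. Kolte, A. \"Ozg\"ur, and H. Permuter, ``Cooperative binning for semideterministic channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016; arXiv:1508.05149.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{HW} A. P. Hekstra and F. M. J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, 1989.
\bibitem{PP} M. M. Prabhakaran and V. M. Prabhakaran, ``R\'enyi information complexity and an information theoretic characterization of the partition bound,'' arXiv:1511.07949.
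\bibitem{Zhang} Z. Zhang, ``Partial converse for a relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, 1988.
\bibitem{WOX} X. Wu, A. \"Ozg\"ur, and L.-L. Xie, ``Improving on the cut-set bound via geometric analysis of typical sets,'' arXiv:1602.08540.
\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.
\bibitem{Led} F. Leditzky, M. A. Alhejji, J. Levin, and G. Smith, ``Playing games with multiple access channels,'' \emph{Nature Communications}, vol.~11, 2020.
\bibitem{YJ} Y. Yao and S. A. Jafar, ``The capacity region of the multiple access channel with non-signaling assistance,'' arXiv:2608.13860.
\bibitem{NEL} P. Noorzad, M. Effros, and M. Langberg, ``The unbounded benefit of encoder cooperation for the $k$-user MAC,'' arXiv:1601.06113.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
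\bibitem{Shannon} C. E. Shannon, ``Two-way communication channels,'' in \emph{Proc. 4th Berkeley Symp. Math. Statist. Probab.}, 1961.
\bibitem{Willems84} F. M. J. Willems, ``On multiple access channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{EZ} A. El Gamal and S. Zahedi, ``Capacity of a class of relay channels with orthogonal components,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{CG} B. Chor and O. Goldreich, ``Unbiased bits from sources of weak randomness and probabilistic communication complexity,'' \emph{SIAM J. Comput.}, vol.~17, 1988.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}

Fix $(R_1,R_2)\in\calR(P,\sigma)$ and $\eta>0$. We achieve the rates $\max\{R_j-\eta,0\}$, treating (a) and (b) together.

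\emph{Block structure:} Let $N$ be the blocklength, fix $B$, and put $n=\lfloor N/B\rfloor-1$. Block $b\in[B]$ consists of $n$ consecutive steps whose time intervals lie in $[(b-1)/B,b/B]$. The remaining steps are ignored. Let $\bar p_b$ be the mean of $p$ on this interval, and let $P_b$ and $\sigma_{S,b}$ be the values of $P$ and $\sigma_S$ at its midpoint. With information quantities computed under $P_b$, put
\[
J_{S,b}=(1-\bar p_b)\sigma_{S,b}+\bar p_bI_S,\qquad J_{0,b}=\bar p_bI_0 .
\]
The step functions have finitely many jumps, and the integrands in \eqref{eq:shape} are bounded. Taking $\tau=(k-1)/B$ therefore gives a constant $c$, independent of $B$, such that
\begin{equation}\label{eq:disc}
\sum_{b<k}J_{S,b}+\sum_{b>k}J_{0,b}\ge BR_S-c,\qquad k\in[B+1].
\end{equation}

\emph{Codebook generation:} Each block produces a \emph{label}, defined below. The \emph{history} before block $b$ is the list of labels of the earlier blocks. Independently for each $b$ and each possible history $w$, draw $u_b^n(w)$ i.i.d.\ from $P_b(u)$. Given this word, draw $x_{j,b}^n(m_j,w)$ through $P_b(x_j|u)$, independently for each $j$ and each value $m_j$ of the entire message.

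In case (a), the label is the sequence $\tilde G^n$, where $\tilde G_i=G_i$ at feedback steps and $\tilde G_i=\rve$ otherwise. In case (b), it is $(\varphi_{1,b}(m_1),\varphi_{2,b}(m_2))$. Here the $\varphi_{j,b}$ are independent uniformly random functions with $\ell_{j,b}=\lfloor n\max\{(1-\bar p_b)\sigma_{j,b}-\eps,0\}\rfloor$ output bits.

\emph{Encoding:} In case (a), encoder $j$ sends $x_{j,b}^n(m_j,w)$, where $w$ is the current history. At a feedback step it knows $(U,X_j,Y)$, and hence $G$. So both encoders learn the label.

In case (b), encoder $j$ sends the symbols of $x_{j,b}^n(m_j,w)$ at the forward steps only. With probability tending to one there are $n(1-\bar p_b)+o(n)$ feedback steps, and on these the encoders exchange the two halves of the label using a two-way code. The halves are independent and uniform over the random codebook, so the exchange fails with vanishing probability. We may therefore analyze the ideal system in which the encoders are given the correct labels.

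\emph{Decoding:} The decoder knows the switching pattern. For each candidate $\hat m=(\hat m_1,\hat m_2)$ it can thus compute, block by block, the codewords and labels that $\hat m$ would have produced. The candidate \emph{passes} block $b$ if its three codewords and $y_d^n(b)$, together with its label in case (a), are jointly $\eps$-typical. The reference law is given by $P_b$, $W$, and an independent $\mathrm{Ber}(\bar p_b)$ switch. The decoder outputs the unique candidate that passes every block.

\emph{Probability of error analysis:} Let $m$ be the true pair. Its symbol tuples in block $b$ are independent and supported by the reference law, and their average law tends to it. By Chebyshev's inequality, $m$ passes all blocks with probability tending to one.

Fix $\hat m\ne m$, and let $S=\{j:\hat m_j\ne m_j\}$. We use the joint typicality lemma \cite[Sec.~2.5]{EK}: for any fixed $(a^n,b^n)$, a sequence drawn from $\prod_iP_{T|A}(\cdot|a_i)$ is jointly typical with them with probability at most $2^{-n(I(T;B|A)-\delta)}$. Here and below, $\delta\to0$ as $\eps\to0$. Condition on the codebooks, switches, and outputs of the blocks before $b$. This fixes the histories of $m$ and $\hat m$, and is independent of the codebook of block $b$.

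If the histories differ, all three codewords of $\hat m$ are independent of $y_d^n(b)$. Then $\hat m$ passes with probability at most $2^{-n(J_{0,b}-\delta)}$.

If the histories agree, then $m$ and $\hat m$ share $u^n$ and $x_{S^c}^n$. Given $u^n$, the words $x_S^n$ of $\hat m$ are independent of the true codewords, switches, and outputs. Consider the event that $\hat m$ passes and produces the true label. In case (a), this requires its words $x_S^n$ to be typical with the true $(u^n,x_{S^c}^n,\tilde g^n,y_d^n)$, and
\[
I(X_S;\tilde G,Y_d|U,X_{S^c})=(1-\bar p_b)H(G|U,X_{S^c})+\bar p_bI_S=J_{S,b}.
\]
In case (b), the labels agree with probability $2^{-\sum_{j\in S}\ell_{j,b}}$, and independently $\hat m$ passes with probability at most $2^{-n(\bar p_bI_S-\delta)}$. In both cases, after enlarging $\delta$, the event has probability at most $2^{-n(J_{S,b}-\delta)}$.

Let $k$ be the first block in which the labels differ, with $k=B+1$ if there is none. The histories differ in all later blocks. Ignoring the test in block $k$ and using \eqref{eq:disc}, we find that $\hat m$ passes every block with probability at most
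\[
\sum_{k=1}^{B+1}2^{-n\left(\sum_{b<k}J_{S,b}+\sum_{b>k}J_{0,b}-B\delta\right)}\le(B+1)\,2^{-n(BR_S-c-B\delta)}.
\]
At most $2^{N(R_S-\eta)}$ candidates have a given $S$, and $N\le(n+2)B$. Choose $B$ and $\eps$ so that $c/B+\delta<\eta$. The union bound then vanishes as $N\to\infty$.

\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

Take a code of blocklength $n$ in either model. Realize the channel by drawing $Z_i\sim Q(\cdot|X_i)$ and computing $Y_i$ from it, where $X_i=(X_{1,i},X_{2,i})$. Let $\tilde Z_i=Z_i$ if $V_i=0$ and $\tilde Z_i=\rve$ otherwise, and put
\[
U_i=\big(\tilde Z^{i-1},(V_l:l\ne i)\big).
\]
Given $V^n=v^n$, the input $x_{j,l}$ is a function of $(m_j,\tilde z^{l-1})$, and
\[
\Pr(m_1,m_2,\tilde z^{i-1}|v^n)=\Pr(m_1)\Pr(m_2)\prod_{l<i:\,v_l=0}a(z_l,x_{1,l})\,b(z_l,x_{2,l}).
\]
This is a function of $m_1$ times a function of $m_2$. Hence the messages, and so the inputs at time $i$, are independent given $(U_i,V_i)$. Let $P_i$ and $P_i'$ be the laws of $(U_i,X_i)$ given $V_i=1$ and given $V_i=0$. If one of these events has probability zero, set the two laws equal. Both have the form \eqref{eq:form}. When the pattern is unknown, $V_i$ is independent of $(U_i,X_i)$, so $P_i=P_i'$.

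Fix $S$ and $k\in\{0,\ldots,n\}$. Let $O_i=(Y_{d,i},\tilde Z_i)$ for $i\le k$, and $O_i=Y_{d,i}$ for $i>k$. By Fano's inequality,
\[
nR_S\le\sum_{i=1}^nI(M_S;O_i|M_{S^c},V^n,O^{i-1})+n\eps_n,
\]
where $\eps_n\to0$ does not depend on $k$. Memorylessness gives $H(O_i|M_1,M_2,V^n,O^{i-1})\ge H(O_i|X_i,V_i)$. For $i\le k$, the conditioning variables in the sum determine $(U_i,X_{S^c,i},V_i)$, so the $i$th term is at most $I(X_{S,i};O_i|U_i,X_{S^c,i},V_i)$. For $i>k$, it is at most $I(X_i;O_i|V_i)$. Therefore
\begin{equation}\label{eq:finite}
nR_S\le\sum_{i\le k}\big[(1-p_i)I_{P_i'}(X_S;Z|U,X_{S^c})+p_iI_{P_i}(X_S;Y|U,X_{S^c})\big]+\sum_{i>k}p_iI_{P_i}(X;Y)+n\eps_n .
\end{equation}
Let the schedules equal $P_i$ and $P_i'$ on the $i$th interval of length $1/n$. By the definition of $p_i$, \eqref{eq:finite} says that $R_S\le f_S(k/n)+\eps_n$. Each $f_S$ is Lipschitz with constant $\log|\calX_1||\calX_2|$, where the logarithm is of the product. Hence $R_S\le\min_\tau f_S(\tau)+o(1)$, and the distance from $(R_1,R_2)$ to $\calR(P,\sigma)$ tends to zero.

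\section{Proof of Theorem~\ref{thm:full}(c)}\label{app:strict}

At $p=\gamma_1$ both cut-set bounds would have to be tight. We show that encoder 2 could then recover the inputs at the feedback steps, and that this forces \eqref{eq:star}.

\emph{A consequence of distinct rows:} For every $\beta>0$ there is $\kappa<\infty$ such that
\begin{equation}\label{eq:ident}
H(X|L)\le\beta+\kappa\,[I(X;Y|L)+I(L;Y|X)]
\end{equation}
for all finite-valued $(L,X,Y)$ in which $Y$ has law $W$ given $X$. To prove this, consider the compact set of laws $\mu(x,y)$ supported on $\{W>0\}$. On this set,
\[
\Phi(\mu)=I_\mu(X;Y)+\mathbb E_\mu\log\frac{\mu(Y|X)}{W(Y|X)}
\]
is continuous and nonnegative. It vanishes only if every row used by $\mu$ equals $\mu_Y$, which forces $H_\mu(X)=0$. Thus $\Phi$ is bounded away from zero on $\{H_\mu(X)\ge\beta\}$, and $H_\mu(X)\le\beta+\kappa\Phi(\mu)$ for some $\kappa$. Averaging over the conditional laws given $L$ yields \eqref{eq:ident}.

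\emph{Setup:} If $\Gamma_1=0$, then $\Theta$ is a function of $X_2$ under any law in $\calP^*$, and \eqref{eq:star} holds. So we may assume $0<\gamma_1<1$. Suppose that no $\eta$ exists. By part (a), there is a sequence of codes with $n\to\infty$, feedforward probabilities $p\to\gamma_1$, rates $R_1\to\Gamma_1$, and vanishing error. Fixing the best value of $M_2$, we may assume that $M=M_1$ is the only message.

Write $A=Y_e^n$, $D=Y_d^n$, and $V=V^n$. Each of $A$ and $D$ determines $V$. The input $X_{2,i}$ is a function of $A^{i-1}$, and the pair $X_i$ is a function of $(M,A^{i-1})$. The switches $V_i,\ldots,V_n$ are independent of $(M,V^{i-1},X^i,Y^i)$. Passing to a subsequence, assume that the time-averaged law of $X_i$ converges to some $P$.

\emph{Step 1: the cut at the decoder.} Given $(M,A)$, all inputs are fixed and the forward outputs are independent, so $H(D|M,A)=p\sum_iH(Y_i|X_i)$. By Fano's inequality and concavity,
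\[
npC-o(n)\le I(M;D|V)\le I(M,A;D|V)\le p\sum_iI(X_i;Y_i)\le npI_P(X;Y)+o(n).
\]
Hence $P\in\calP^*$, and
\[
p\sum_iI(X_i;Y_i|M,D^{i-1})=H(D|M,V)-H(D|M,A)=I(A;D|M,V)=o(n).
\]
Apply \eqref{eq:ident} with $L=(M,D^{i-1})$, for which $I(L;Y_i|X_i)=0$, and sum over $i$. Since $\beta$ is arbitrary, $H(X_2^n|M,D)=o(n)$. As $X_2^n$ is a function of $A$,
\begin{equation}\label{eq:s1}
H(X_2^n|M,V)\le H(X_2^n|M,D)+I(A;D|M,V)=o(n).
\end{equation}

\emph{Step 2: the cut at encoder 1.} Put $\Sigma=\sum_iH(Y_i|X_{2,i})$. Then $H(Y^n|V)\le\Sigma$, and
\[
n\Gamma_1-o(n)\le I(M;Y^n|V)=H(Y^n|V)-\sum_iH(Y_i|X_i)\le\sum_iI(X_{1,i};Y_i|X_{2,i})\le nI_P(X_1;Y|X_2)+o(n).
\]
Since $P\in\calP^*$, it follows that $I_P(X_1;Y|X_2)=\Gamma_1$ and $H(Y^n|V)=\Sigma-o(n)$. Also $H(A|V)\le(1-p)\Sigma$ and $H(D|X_2^n,V)\le p\Sigma$. Therefore
\[
I(A;D|X_2^n,V)=H(D|X_2^n,V)+H(A|V)-H(Y^n|V)=o(n),
\]
and Fano's inequality gives
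\begin{equation}\label{eq:s2}
I(M;A|X_2^n,V)\le I(A;D|X_2^n,V)+H(M|D)=o(n).
\end{equation}

\emph{Step 3: encoder 2 recovers the inputs at feedback steps.} Let $N_i=(X_2^n,A^{i-1},V)$. Since $X_i$ is a function of $(M,N_i)$,
\begin{align*}
(1-p)\sum_iI(X_i;Y_i|N_i,V_i=0)&\le I(M;A|X_2^n,V),\\
(1-p)\sum_iI(N_i;Y_i|X_i,V_i=0)&\le H(A|M,V)-H(A|M,X_2^n,V)\le H(X_2^n|M,V).
\end{align*}
The second line uses $H(A|M,V)=(1-p)\sum_iH(Y_i|X_i)$. Both right sides are $o(n)$, by \eqref{eq:s2} and \eqref{eq:s1}. Applying \eqref{eq:ident} conditionally on $V_i=0$ gives $\sum_iH(X_i|N_i,V_i=0)=o(n)$. Define $\tilde Z_i$ as in Appendix~\ref{app:outer}, with $Z=(X,Y)$. Since $A$ determines $N_i$, we obtain $H(\tilde Z^n|A)=o(n)$.

\emph{Step 4: the resulting entropy constraint.} Let $L_i=\tilde Z^{i-1}$, which determines $X_{2,i}$. By Steps 3 and 2,
\[
(1-p)\sum_iH(X_i|L_i)=I(M;\tilde Z^n|V)\le I(M;A|V)+o(n)\le(1-p)\sum_iI(X_{1,i};Y_i|X_{2,i})+o(n),
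\]
and so $\sum_iH(X_i|L_i)\le n\Gamma_1+o(n)$. Now apply \eqref{eq:finite} with $S=\{1,2\}$ and $k=n$. The future switches in $U_i$ are independent of $(L_i,X_i,Y_i)$ and can be dropped, which gives
\[
n\Gamma_1-o(n)\le\sum_i\big[(1-p)H(X_i|L_i)+pI(X_i;Y_i|L_i)\big]=\sum_i\big[H(X_i|L_i)-pH(X_i|L_i,Y_i)\big].
\]
Hence $\sum_iH(X_i|L_i,Y_i)=o(n)$ and $\sum_iI(X_i;Y_i|L_i)=n\Gamma_1+o(n)$.

\emph{Step 5: passage to the limit.} Take $L=(L_T,T)$ with $T$ uniform on $[n]$. By the support lemma, we can bound the alphabet of $L$ independently of $n$, while preserving the input law, $H(X_2|L)$, $H(X|L,Y)$, and $I(X;Y|L)$. A subsequential limit is a Markov chain $L\to X\to Y$ with $X\sim P$ and
\[
H(X_2|L)=0,\qquad H(X|L,Y)=0,\qquad I(X;Y|L)=\Gamma_1 .
\]
Since $\Gamma_1=I(X_1;Y|X_2)=I(L;Y|X_2)+I(X;Y|L)$, we have $I(L;Y|X_2)=0$.

For each $x_2$ of positive probability, let $l(x_2)$ maximize $I(X;Y|L=l)$ among the values $l$ that occur with $x_2$. Define $P^\circ(x_1,x_2)=P(x_2)\Pr(X_1=x_1|L=l(x_2))$. Under $P^\circ$, we have $H(X_1|X_2,Y)=0$ and $I(X_1;Y|X_2)\ge\Gamma_1$. Because $I(L;Y|X_2)=0$, the law of $(X_2,Y)$ is the same as under $P$. Thus $I_{P^\circ}(X;Y)\ge I_P(X_2;Y)+\Gamma_1=C$. So $P^\circ\in\calP^*$ satisfies \eqref{eq:star}, a contradiction.

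\section{Proof of the Entropy Bound \eqref{eq:lock}}\label{app:lock}

We combine the standard character estimate for the inner product (see \cite{CG}) with a partition into probability levels, as in \cite{YJ}. Let $(a,s)\sim P_1$ and $b\sim P_2$ be the independent parts of the inputs that determine $Y'$. Let $E$ be the event $s=\langle a,b\rangle$, and let $\imath=-\log(P_1(a,s)P_2(b))$. On $E$, the output $Y'$ determines $(a,s,b)$. The symbol $\perp$ contributes at most one bit, so
\[
H(Y')\le1+\mathbb E[\imath\,1_E].
\]
For integers $k,l\ge0$, let $\mu_k$ be $P_1$ restricted to $\{2^{-k-1}<P_1\le2^{-k}\}$, and define $\nu_l$ from $P_2$ in the same way. Then $\|\mu_k\|_2^2\le2^{-k}$ and $\|\nu_l\|_2^2\le2^{-l}$. On the product of their supports, $k+l\le\imath<k+l+2$.

Let $\omega$ be a primitive $q$th root of unity, and put $\Delta=(d+1)\log q$. For $\lambda\ne0$ in $\mathbb F_q$, consider the matrix with entries $\omega^{\lambda(\langle a,b\rangle-s)}$, rows indexed by $(a,s)$, and columns indexed by $b$. Its columns are orthogonal, with norm $2^{\Delta/2}$. Since $1_E=q^{-1}\sum_\lambda\omega^{\lambda(\langle a,b\rangle-s)}$,
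\[
\sum_{a,s,b}1_E\,\mu_k(a,s)\nu_l(b)\le\frac1q\|\mu_k\|_1\|\nu_l\|_1+2^{(\Delta-k-l)/2}.
\]
Use this bound for the levels with $k+l>\Delta+\sqrt d$. The other levels have total probability at most one, so
\[
\mathbb E[\imath\,1_E]\le2+\Delta+\sqrt d+\frac1q\mathbb E[\imath]+\sum_{r>\Delta+\sqrt d}r(r+1)2^{(\Delta-r)/2}.
\]
For fixed $q$, the last sum tends to zero as $d\to\infty$. Finally, $\mathbb E[\imath]=H(a,s,b)\le(2d+1)\log q$, which proves \eqref{eq:lock}.

\end{document}
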